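# Proof of undamped square-root spin waves in the spin-1/2 dipolar XY ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quench spectroscopy of Rydberg arrays indicates that the two-dimensional dipolar XY ferromagnet has long-lived spin waves with $\omega_k\propto\sqrt{|k|}$. We prove this for the ground state of the infinite spin-1/2 model, without a spin-wave expansion. At small wavevector and small in-plane field $h$, the dynamical structure factor concentrates on one line, $\omega_k^2=D(2\pi|k|+h/m)$, whose relative width tends to zero. Here $m$ is the spontaneous magnetization and $D$ is a constant that we bound explicitly. The long-wavelength real-time dynamics converges to that of a free boson field. A squeezing quench therefore produces undamped oscillations at $2\omega_k$, whose offset and amplitude determine $\omega_k$ through an exact formula.

---

Ordered magnets are usually described by spin waves, although for spin 1/2 no small parameter controls their interactions. Chen *et al.* [1] tested this description by quenching a $10\times10$ Rydberg array and recording its time-dependent structure factor (TSF). With ferromagnetic dipolar couplings they found long-lived oscillations, consistent with the square-root dispersion of linear spin-wave (LSW) theory [2,3]. Symmetry alone does not explain this, since Goldstone's theorem also allows a broad continuum or several branches.

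Later treatments use LSW and quadratic phase-density theories [4], or a truncated cumulant hierarchy [5]. Among exact results, sum rules and reflection positivity bound the excitation energies of ordered short-range magnets [6]. Canonical Goldstone coordinates have been constructed in a general setting [7], and the Lee–Yang property yields a gap at least linear in an applied field [8]. To our knowledge, it has not been shown that the spectral weight of a nonintegrable spin-1/2 XY magnet collapses onto a single line. We show this for the dipolar ferromagnet.

Let $X_i,Y_i,Z_i$ be spin-1/2 operators on an even $L\times L$ torus, with $N=L^2$, and let

$$H=-\sum_{i<j}J_{ij}(X_iX_j+Y_iY_j)-h\sum_iX_i ,\tag{1}$$

where $J_{ij}$ is the periodization of $r^{-3}$. At $h=0$ this is the model of Ref. [1] in units $2J=a=\hbar=1$. Put $\gamma_k=\sum_{r\ne0}r^{-3}e^{ik\cdot r}$. Then $\gamma_0=9.0336\ldots$ and $\epsilon_k:=\gamma_0-\gamma_k=2\pi|k|+O(k^2)$ [2].

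For $h>0$ the ground state $\Omega$ is unique. Write $K=H-E_0$ and $m_h=\langle X_i\rangle$. The dynamical structure factor $\mathcal S(k,dE)$ is the spectral measure of $K$ in the vector $Z_k\Omega$, where $Z_k=N^{-1/2}\sum_re^{-ik\cdot r}Z_r$. Its total weight is the static structure factor $S(k)$.

We always take $L\to\infty$ first, along a fixed ultrafilter (informally, a subsequence on which all quantities converge). The spontaneous magnetization $m=\lim_{h\downarrow0}m_h$ exceeds $1/4$, as shown in Sec. II of the Supplemental Material.

**Theorem 1.** *There is a constant $D$ with $0.45\le\sqrt{4D/\gamma_0}\le1.44$ such that the following holds. Define*

$$\omega_k=\sqrt{D\,(2\pi|k|+h/m)} .\tag{2}$$

*Let $k\to0$ and $h\downarrow0$, with either $|k|/h$ bounded or the direction of $k$ bounded away from the lattice axes. Then*

$$\frac{\int|E-\omega_k|\,\mathcal S(k,dE)}{\omega_k\,S(k)}\to0,\qquad \frac{S(k)}{\omega_k}\to\frac{m^2}{2D}.\tag{3}$$

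The theorem includes the symmetry-broken state, where $h\downarrow0$ before $k\to0$. One line of vanishing relative width carries all the weight, so Feynman's single-mode formula is asymptotically exact. LSW theory gives $D=\gamma_0/4$ and $m=1/2$. At long wavelength, interactions change only these two numbers.

Quench spectroscopy involves pairs of excitations, so it requires more than a two-point function. Call a real function $v$ on $\mathbb R^2$ a test function if $\hat v$ is smooth and compactly supported away from the origin. For a large length $\ell$, set

$$n(v)=\ell^{-3/4}\sum_{r\in\mathbb Z^2}v(r/\ell)\,Z_r ,$$

and let $n(v,t)$ be this operator evolved under $H$ for a time $\sqrt\ell\,t$.

**Theorem 2.** *Let $\ell\to\infty$ with $\ell h\to0$. For bounded continuous functions $F_j$, the expectation $\langle F_1(n(v_1,t_1))\cdots F_p(n(v_p,t_p))\rangle$ converges to its value in the vacuum of the free boson field with*

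$$\langle n(v,t)\,n(u,0)\rangle=\int\frac{d^2q}{(2\pi)^2}\,\overline{\hat v(q)}\,\hat u(q)\,S_0(q)\,e^{-i\omega_qt},\tag{4}$$

*where $\omega_q=\sqrt{2\pi D|q|}$ and $S_0(q)=\pi m^2|q|/\omega_q$.*

Now quench the ground state with an Ising pulse $\exp[-\frac i2\sum_an(u_a)^2]$. In the limit of Theorem 2, the measured amplitudes $n(v,t)$ are Gaussian. When the pulse is then extended over the plane, their variance at wavevector $q$ gives the TSF

$$S(q,t)=C_q+A_q\cos(2\omega_qt+\phi_q),\qquad \omega_q=\frac{\pi m^2|q|}{\sqrt{C_q^2-A_q^2}} .\tag{5}$$

The first expression is the fitting form of Ref. [1], valid here over any fixed number of periods. The second contains only measurable quantities. It can also be written $\omega_q=(2D/m^2)\sqrt{C_q^2-A_q^2}$. With the LSW values of $D$ and $m$, Pauli normalization and $C_q+A_q=1$, it becomes the offset formula $\hbar\omega=J\gamma_0\sqrt{2C-1}$ of Ref. [1].

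The proof uses the dipolar tail in an essential way. One can remove the far tail from the $YY$ coupling and still have a ferromagnet. The Lee–Yang property shows that the removed part acts as a mean field, up to a power-law small error. Positivity in the remaining ferromagnet then bounds the momentum dependence of the self-energy at every low frequency by its static counterpart, which a sum rule controls. Finally, comparing different fields $h$ forces the self-energy to be quadratic in frequency.

In summary, long-wavelength spin waves above the ground state of the spin-1/2 dipolar ferromagnet are free and have a square-root dispersion. We have not computed $D$ in closed form or found the rate at which the linewidth vanishes. The theorems also do not cover the antiferromagnet, or the finite energy density created by the product-state quench of Ref. [1]. Those cases remain open.

---

# Supplemental Material

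## I. Notation and standard inequalities

Throughout, $h$ is small and $\mu=h/m_h$. We write $\int_k=\int d^2k/(2\pi)^2$. The symbols $\lesssim$ and $\asymp$ hide constants independent of $h$, $k$, $\nu$, $L$ and the inverse temperature $\beta$.

For $A\in\{X,Y,Z\}$ and $a=(A_k-\langle A_k\rangle)\Omega$, define

$$S_A(k)=\|a\|^2,\qquad \chi_A(k)=2\langle a,K^{-1}a\rangle,\qquad f_A(k)=2\langle a,Ka\rangle .$$

Then $f_A(k)=\langle[A_{-k},[H,A_k]]\rangle\lesssim1$, and Cauchy–Schwarz gives

$$S_A\le\tfrac12\sqrt{f_A\chi_A}.\tag{S1}$$

By symmetry, $\langle Y_i\rangle=\langle Z_i\rangle=0$. Put $y=Y_k\Omega$ and $z=Z_k\Omega$. The propagator and its Fourier transform are

$$G_h(r,\tau)=\langle Y_re^{-|\tau|K}Y_0\rangle,\qquad \hat G_h(k,\nu)=\Big\langle y,\frac{2K}{K^2+\nu^2}\,y\Big\rangle=:\frac1{\Gamma_h(k,\nu)} .$$

The next three facts hold at finite $\beta$ and pass to the ground state.

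*Positivity.* In the eigenbasis of the $X_i$, the off-diagonal entries of $-H$ are nonnegative, and the entries of $Y_i$ are the moduli of those of $Z_i$. Hence

$$|\langle Z_re^{-|\tau|K}Z_0\rangle|\le G_h(r,\tau).\tag{S2}$$

*Ginibre's inequality* [9]. For $h'\le h$,

$$G_h(r,\tau)\le G_{h'}(r,\tau).\tag{S3}$$

To see this, take a second, primed copy of the system. In a suitably signed Bell basis on each site, $X\pm X'$ and $Y'\pm Y$ have nonnegative entries. The operator $-(H+H')$ is a polynomial in these with nonnegative coefficients. So is $T=Y'_r(\tau)Y'_0(0)-Y_r(\tau)Y_0(0)$. Therefore $-\partial_hG_h=\frac12\sum_j\int du\,\langle T\,(X_j-X_j')(u)\rangle\ge0$, with time ordering understood.

*Reflection positivity* [10]. The coupling $J$ is reflection positive for planes between rows or columns. The reflection is antilinear, preserves the components $X$ and $Y$, and reverses $Z$. The field is a reflection-symmetric one-site term and does not affect the argument. Gaussian domination gives the infrared bound

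$$\chi_X(k),\ \chi_Y(k)\le1/\epsilon_k\qquad(k\ne0).\tag{S4}$$

## II. Sum rules and a priori bounds

### A. Sum rules

The commutator $[Y,Z]=iX$ and inversion symmetry give $\mathrm{Im}\langle y,z\rangle=m_h/2$. Cauchy–Schwarz and the double commutator then give

$$\Gamma_h(k,\nu)\le\frac{f_Z(k)+\nu^2\chi_Z(k)}{m_h^2},\qquad f_Z(k)=hm_h+\sum_{r\ne0}\frac{1-\cos k\cdot r}{r^3}\langle X_0X_r+Y_0Y_r\rangle .\tag{S5}$$

At $k=0$ we have $Kz=ihy$, so $\chi_Y(0)=m_h/h$ and $\Gamma_h(0,0)=\mu$.

By (S3), $m_h/h$ is nonincreasing in $h$. Thus $\chi_X(0)=\partial_hm_h\le m_h/h$. By (S1), the term $k=0$ contributes nothing to momentum averages of $S_X$, $S_Y$ or their squares as $L\to\infty$.

### B. Magnetization

Let $\vartheta_t(x)=\sum_ne^{-tn^2+inx}$. Poisson summation gives $0<\vartheta_t(x)\le\vartheta_t(0)$ and $\vartheta_t(0)\ge\sqrt{\pi/t}$. Use $r^{-3}=\frac2{\sqrt\pi}\int_0^\infty\sqrt t\,e^{-tr^2}dt$ and put $x=\max_i|k_i|$. Then

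$$\epsilon_k=\frac2{\sqrt\pi}\int_0^\infty\!\sqrt t\,[\vartheta_t(0)^2-\vartheta_t(k_1)\vartheta_t(k_2)]\,dt\ \ge\ 4\sum_{n\ge1}\frac{1-\cos nx}{n^2}=x(2\pi-x).$$

It follows that

$$I:=\int_k\frac1{\epsilon_k}\le\frac{2\ln2}{\pi^2},\qquad w:=\int_k\frac{\gamma_k^2}{\gamma_0\epsilon_k}=\gamma_0I-1<0.27 .$$

We now use the method of Ref. [11]. Put $e_A=\sum_{r\ne0}r^{-3}\langle A_0A_r\rangle$ and $u=4(e_X+e_Y)/\gamma_0$. Comparing the energy with that of the $x$-polarized product state gives $u\ge1$. Also,

$$\int_kf_X=e_Y,\qquad\int_kf_Y=e_X+hm_h,\qquad e_X+e_Y-\gamma_0m_h^2=\int_k\gamma_k(S_X+S_Y).$$

Equations (S1) and (S4), with Cauchy–Schwarz, yield $u-4m_h^2\le\sqrt{2w(u+h)}$. Since $u\ge1\ge4m_h^2$,

$$4m^2\ge1-\sqrt{0.54}>0.265,\qquad\limsup_{h\downarrow0}\sqrt u<1.44 .\tag{S6}$$

### C. Thermodynamic limit and monotonicity in momentum

By (S2), $\mu G_h$ is a probability density in $(r,\tau)$, and $\chi_Z\le1/\mu$. By (S5), its characteristic function is at least $1-C_h(|k|+\nu^2)$, uniformly for large $L$. These densities are therefore tight. Consequently the two correlators in (S2) converge in $L^1$, and $\hat G_h$ and $\chi_Z$ converge uniformly to continuous functions. The function $f_Z$ converges uniformly by (S5).

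In the limit, $\hat G_h(k,\nu)$ is nonincreasing, and $\chi_Z(k)$ is nondecreasing, in each $|k_i|\in[0,\pi]$. The argument is familiar from the Ising model [12]. Let $c(n)$ be $G_h((n,r_2),\tau)$ Fourier transformed in $r_2$ and $\tau$. Reflection positivity makes the matrix $[c(n+n'-1)]_{n,n'\ge1}$ positive semidefinite. Hence $c(n)=\int_{(-1,1)}\lambda^{n-1}d\rho(\lambda)$ for $n\ge1$, with $\rho\ge0$, and

$$\hat G_h(k,\nu)=c(0)+2\int\frac{\cos k_1-\lambda}{1-2\lambda\cos k_1+\lambda^2}\,d\rho(\lambda).$$

The integrand increases with $\cos k_1$. For $Z$, the sign of $\rho$ is reversed.

By (S2) and (S4), $\int_k\chi_Z\le\int_k\chi_Y\le I$. Monotonicity then gives

$$\chi_Z(k)\le I\prod_i(1-|k_i|/\pi)^{-1}.\tag{S7}$$

### D. Bounds on the propagator

By (S1) and (S4), $S_X,S_Y\lesssim|k|^{-1/2}$. The connected equal-time $XX$ and $YY$ correlations are thus square summable, uniformly in $h$. Cauchy–Schwarz in (S5) gives

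$$f_Z(k)=m_h^2(\mu+\epsilon_k)+O(|k|^{3/2}).\tag{S8}$$

For $|k|\le1$ we conclude that

$$\Gamma_h(k,0)\le\mu+\epsilon_k+O(|k|^{3/2}),\qquad\Gamma_h(k,\nu)\lesssim h+|k|+\nu^2 .\tag{S9}$$

Define $\kappa_h$ by $\Gamma_h(0,\nu)=\mu+\kappa_h(\nu)\nu^2$. By the spectral representation and Cauchy–Schwarz, $\Gamma_h(0,\nu)$ is concave in $\nu^2$, with asymptotic slope $1/f_Y(0)$. So $\kappa_h(\nu)$ is nonincreasing in $\nu>0$. Together with (S5) and (S7), this gives

$$\frac{m_h^2}I\le\frac1{\kappa_h(\nu)}\le f_Y(0)=e_X-e_Z+hm_h\le\frac{\gamma_0u}4+h .\tag{S10}$$

The last step uses (S2).

## III. Linear response at finite amplitude

Keep $\beta$ and $L$ finite. For a continuous periodic source $g$, let

$$\Xi(g)=\mathrm{Tr}\,\mathcal T\exp\int_0^\beta\Big(-H+\sum_ig_i(\tau)Y_i\Big)d\tau .$$

In the eigenbasis of the $Y_i$, the off-diagonal entries of $-H$ are again nonnegative. Thus $\Xi(g)/\Xi(0)=\mathbb E\,e^{(g,Y)}$ for a probability measure on paths $Y_i(\tau)=\pm\frac12$, where $(g,Y)=\sum_i\int g_iY_i\,d\tau$.

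Let $\mathbb E_g$ be the average tilted by $e^{(g,Y)}$, and let $G$ be the covariance operator at $g=0$. Its symbol tends to $\hat G_h$ as $\beta\to\infty$.

**Lemma 1.** *If $g$ is real and $\|g\|_\infty\le\delta h$ with $\delta\le1/4$, then*

$$\|\mathbb E_gY-Gg\|_\infty\lesssim\delta^3,\qquad\big|\ln\mathbb Ee^{(g,Y)}-\tfrac12(g,Gg)\big|\lesssim\beta Nh\delta^4,$$

$$\sum_j\int d\tau'\,\big|\mathrm{Cov}_g(Y_i(\tau),Y_j(\tau'))\big|\lesssim1/h .$$

*Proof.* We need a Lee–Yang theorem [13] for time-dependent complex sources, and derive it from the Heilmann–Lieb theorem [14]. The latter states that, on a finite graph with edge weights $w_e\ge0$,

$$P=\sum_{\text{matchings}}\ \prod_{e\text{ used}}w_e\prod_{v\text{ unmatched}}x_v$$

is nonzero whenever all $\mathrm{Re}\,x_v>0$. Since $P$ is affine in $x_v$, it follows that $\mathrm{Re}\,\partial_{x_v}\ln P\ge0$ there.

Discretize time with step $\theta$. Give each point $(i,n)$ an incoming and an outgoing vertex, joined by an edge of weight 1. This edge is used exactly when the spin is down along $z$. Join the outgoing vertex of $(i,n)$ to the incoming vertex of $(j,n+1)$, with weight 1 if $j=i$ and $\theta J_{ij}/2$ otherwise. Give incoming and outgoing vertices the weights $\theta(h-ig)/2$ and $\theta(h+ig)/2$, respectively.

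The transfer matrix of this model is $1+\theta(-H+\sum_i g_iY_i)+O(\theta^2)$. So $P\to\Xi(g)$ as $\theta\to0$, and derivatives in the vertex weights converge to insertions of $X_i\pm iY_i$.

By Hurwitz's theorem, $\Xi(g)\ne0$ for complex $g$ with $\|g\|_\infty<h$. There the analytic functions $\langle(X_i\pm iY_i)(\tau)\rangle_g$ have nonnegative real part. At $g=0$ they equal $\langle X_i\rangle\le1/2$. Carathéodory's inequality gives $|\mathbb E_gY_i(\tau)|\le3/2$ for $\|g\|_\infty\le h/2$.

This function is odd in $g$, so Cauchy's estimates give the first and third claims. Integrating the first along $tg$, $0\le t\le1$, gives the second. ∎

## IV. Momentum dependence of the propagator

**Lemma 2.** *Let $\eta=1/120$. For small $h$ and $|k|,\nu^2\le h^{1-\eta}$,*

$$\Gamma_h(k,\nu)=\Gamma_h(0,\nu)+\epsilon_k+O(h^{1+\eta}).$$

By continuity we may assume $k,\nu\ne0$. Set

$$\lambda=h^{-\eta},\qquad s=\lambda^3h,\qquad M=\lceil\lambda^4\rceil,\qquad\delta=\lambda^{-12}.$$

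We first take $L\ge1/s$ and $\beta$ large but finite, with $k$ an allowed wavevector and $\beta\nu\in2\pi\mathbb Z$.

### A. Removing the dipolar tail

Let $W$ be the periodization of $\frac2{\sqrt\pi}\int_0^{s^2}\sqrt t\,e^{-tr^2}dt$. This superposition of Gaussians satisfies $0\le W_{ij}\le J_{ij}$ for $i\ne j$, and

$$\hat W_k\ge0,\quad\hat W_0\asymp s,\quad\max W\lesssim s^3,\quad0\le\epsilon_k-(\hat W_0-\hat W_k)\lesssim k^2/s .\tag{S11}$$

With $W$ acting at equal times, define

$$\Phi(g)=\ln\mathbb E\,e^{(g,Y)-\frac12(Y,WY)} .$$

Up to a constant factor, $e^{\Phi}$ is the partition function with $YY$ couplings $J-W\ge0$. In the $X$ eigenbasis, its Dyson series in $g$ has nonnegative coefficients. Hence

$$\Phi(a-b)\le\Phi(a+b)\qquad\text{for }a,b\ge0 .\tag{S12}$$

### B. Mean-field evaluation

We evaluate $\Phi$ as one does for a Kac potential [15], keeping track of the errors. Let $R=G(1+WG)^{-1}$. Suppose that $g$ is real and that the moduli of its Fourier coefficients sum to at most $\delta h$. We claim that

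$$\big|\Phi(g)-\tfrac12(g,Rg)\big|\lesssim\beta N\,\mathcal E,\qquad\mathcal E=h\delta^4+s\delta^6+s^2h^{-1/2}.\tag{S13}$$

Put $g'=(1+WG)^{-1}g$ and $\bar y=Gg'=Rg$. Then $\|g'\|_\infty\le\delta h$. Completing the square gives

$$\Phi(g)=\ln\mathbb Ee^{(g',Y)}+\tfrac12(\bar y,W\bar y)+\ln\mathbb E_{g'}e^{-\frac12(Y-\bar y,\,W(Y-\bar y))}.$$

By Lemma 1, the first two terms sum to $\frac12(g,Rg)+O(\beta Nh\delta^4)$. By Jensen's inequality, the last term lies between $0$ and

$$-\tfrac12\big(\mathbb E_{g'}Y-\bar y,\,W(\mathbb E_{g'}Y-\bar y)\big)-\tfrac12\int d\tau\sum_{ij}W_{ij}\,\mathrm{Cov}_{g'}(Y_i(\tau),Y_j(\tau)).$$

The first part is $O(\beta Ns\delta^6)$. For the second, let $\mathcal N_j[\tau,\tau+t]$ count the flips of spin $j$ in that interval. Then

$$|\mathrm{Cov}_{g'}(Y_i(\tau),Y_j(\tau))|\le\frac1t\int_0^t|\mathrm{Cov}_{g'}(Y_i(\tau),Y_j(\tau+u))|\,du+\mathbb E_{g'}\mathcal N_j[\tau,\tau+t].$$

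The total number of flips obeys $\mathbb E_{g'}\mathcal N\le\ln\mathbb E_{g'}e^{\mathcal N}\lesssim\beta N$. Indeed, inserting $e^{\mathcal N}$ replaces each $X_i$ by $eX_i$. The resulting partition function is at most $2^Ne^{C\beta N}$, while paths without flips give $\Xi(g')\ge2^Ne^{-C\beta N}$.

By Lemma 1 and (S11), the covariance term is therefore $\lesssim\beta N\,[s^3/(ht)+st]$. Choosing $t=s/\sqrt h$ proves (S13).

### C. Comparison with the static response

Let $F(x)=\sum_{|n|<M}(1-|n|/M)e^{inx}\ge0$ be the Fejér kernel. For any angles $\varphi,\psi$, take

$$a=\frac{\delta h}{2M^2}F(k\cdot r)F(\nu\tau),\qquad b=\frac{\delta h}{2M^2}F(k\cdot r+\varphi)F(\nu\tau+\psi).$$

Estimate (S13) applies to $a\pm b$, so (S12) gives $(a,Rb)\ge-C\beta N\mathcal E$. The harmonics are distinct because $M|k|\ll1$, and $R$ is even in each argument. Thus

$$\sum_{|n|,|j|<M}\Big(1-\frac{|n|}M\Big)^2\Big(1-\frac{|j|}M\Big)^2R(nk,j\nu)\cos n\varphi\,\cos j\psi\ \ge\ -C\mathcal E',\qquad\mathcal E'=\frac{M^4\mathcal E}{\delta^2h^2}.$$

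Average this against the two nonnegative functions $(1-\cos\varphi)(1\pm\cos\psi)$. Since $R\le1/\hat W\lesssim1/s$ at momenta $0$ and $k$,

$$|R(0,\nu)-R(k,\nu)|\le R(0,0)-R(k,0)+O\Big(\mathcal E'+\frac1{Ms}\Big).\tag{S14}$$

Let $\beta\to\infty$ and then $L\to\infty$. Now $R=1/(\Gamma_h+\hat W)$, and by (S9) all four values in (S14) are $\asymp1/s$. Moreover,

$$R(0,\nu)-R(k,\nu)=R(0,\nu)R(k,\nu)\big[\Gamma_h(k,\nu)-\Gamma_h(0,\nu)-\epsilon_k+O(k^2/s)\big].$$

At $\nu=0$, (S9) bounds the bracket above by $C(|k|^{3/2}+k^2/s)$. Hence

$$|\Gamma_h(k,\nu)-\Gamma_h(0,\nu)-\epsilon_k|\lesssim|k|^{3/2}+\frac{k^2}s+\frac sM+s^2\mathcal E'.$$

The first three terms are $\lesssim h/\lambda$. The last is $\lesssim h(\lambda^{-2}+\lambda^{-23}+\lambda^{52}h^{1/2})$, and $h^{1/2}=\lambda^{-60}$. This proves Lemma 2. ∎

## V. Frequency dependence of the propagator

### A. Comparing two fields

The window $\phi_p(k)=\prod_i(1-|k_i|/p)_+$ has nonnegative Fourier coefficients. By (S3), for $h'\le h$ and any $q$,

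$$\Big|\int\phi_p(k-q)(\hat G_{h'}-\hat G_h)(k,\nu)\,d^2k\Big|\le\int\phi_p(k)(\hat G_{h'}-\hat G_h)(k,0)\,d^2k .\tag{S15}$$

Define $\nu_h^2=h^{1-\eta/2}$. Suppose $h'\le h$ and $h+\nu^2\lesssim\nu_{h'}^2$. Take $q=0$ and $p=\frac12h'^{\,1-\eta}$, so that Lemma 2 applies at both fields.

Replacing each propagator in (S15) by $1/(\epsilon_k+\Gamma(0,\cdot))$ costs $O(h^{1+\eta}|\ln h|)$. For $0<\sigma,\sigma'\le p$ we have

$$\int\phi_p(k)\Big[\frac1{\epsilon_k+\sigma'}-\frac1{\epsilon_k+\sigma}\Big]d^2k=(\sigma-\sigma')\Big[\frac1{2\pi}\ln\frac p{\max(\sigma,\sigma')}+O(1)\Big].$$

By (S10), $\Gamma_h(0,\nu)\asymp h+\nu^2$. With $\mu'=h'/m_{h'}$, we obtain

$$|\Gamma_h(0,\nu)-\Gamma_{h'}(0,\nu)|\le(\mu-\mu')\,\frac{\ln(p/h)+O(1)}{\ln\big(p/(h+\nu^2)\big)+O(1)}+O(h^{1+\eta}).$$

Both logarithms are $\asymp|\ln h'|$. Their ratio is therefore bounded, and it tends to 1 if $\nu^2\asymp h$. This gives two estimates:

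$$|\kappa_h(\nu)-\kappa_{h'}(\nu)|\lesssim h/\nu^2,\tag{S16}$$

$$\kappa_h(\nu)\le\kappa_{h'}(\nu)+o(1)\qquad\text{if }\nu^2\asymp h .\tag{S17}$$

### B. The constant $D$

Put $\bar\kappa(h)=\kappa_h(\nu_h)$. For $h/2\le h'\le h$, (S16) and monotonicity in $\nu$ give

$$\bar\kappa(h')\ge\kappa_h(\nu_{h'})-Ch^{\eta/2}\ge\bar\kappa(h)-Ch^{\eta/2}.$$

The errors are summable under repeated halving of $h$. So $\bar\kappa(h')\ge\bar\kappa(h)-C'h^{\eta/2}$ for all $h'\le h$, and the bounded function $\bar\kappa$ converges as $h\downarrow0$. Call its limit $1/D$.

Equations (S6) and (S10) give $0.265/1.27\le4D/\gamma_0\le1.44^2$. These imply the bounds in Theorem 1.

For each fixed $A\ge1$,

$$\kappa_h(\nu)\to1/D\qquad\text{uniformly for }h/A\le\nu^2\le A\nu_h^2 .\tag{S18}$$

Indeed, at the upper endpoint $\nu=\nu_{h_1}$ with $h_1\asymp h$, and (S16) gives $\kappa_h(\nu)=\bar\kappa(h_1)+o(1)$. At the lower endpoint $\nu=\nu_{h'}$ with $h'\le h$, and (S17) gives $\kappa_h(\nu)\le\bar\kappa(h')+o(1)$. Monotonicity in $\nu$ covers the interval between.

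### C. Scaling form

Let $\Delta=\epsilon_k+\mu$. We claim that, in the limit of Theorem 1 and for each fixed $x\ge0$,

$$\Gamma_h(k,\nu)=(1+o(1))\,(\Delta+\nu^2/D)\qquad\text{at }\nu^2=x\Delta .\tag{S19}$$

If $|k|\le\nu_h^2$, this follows from Lemma 2 and (S18).

Otherwise we may assume $k_1,k_2\ge c|k|$ for a fixed $c>0$. Define $h_1>h$ by $\nu_{h_1}^2=|k|$. Lemma 2 and (S18) give

$$\Gamma_{h_1}(k',\nu)=(1+o(1))(\epsilon_{k'}+\nu^2/D)$$

uniformly for $|k|/2\le|k'|\le2|k|$.

Apply (S15) to the fields $h$ and $h_1$, with $p=\rho|k|$ for a small fixed $\rho$. By (S4) and (S9), its right side is $\lesssim h_1|\ln h_1|+p^{3/2}=o(|k|)$. So the window averages of $\hat G_h$ and $\hat G_{h_1}$ differ by $o(1/|k|)$.

By the monotonicity of Sec. II C, the averages centred at $q=k\pm(p,p)$ bracket $\hat G_h(k,\nu)$. Letting $\rho\to0$ proves (S19).

## VI. Dynamical structure factor

We now finish the proof of Theorem 1. Note that $\omega_k^2=(1+o(1))D\Delta$. Let $\rho_Y$ and $\rho_Z$ be the normalized spectral measures of $K$ in the vectors $K^{-1/2}y$ and $K^{1/2}z$. By (S19),

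$$\int\frac{E^2}{E^2+\nu^2}\,\rho_Y(dE)=\frac{\hat G_h(k,\nu)}{\hat G_h(k,0)}=\frac{\omega_k^2}{\omega_k^2+\nu^2}+o(1)$$

for every fixed value of $\nu^2/\Delta$. By uniqueness of the Stieltjes transform on $[0,\infty]$, the law of $E/\omega_k$ under $\rho_Y$ tends to a point mass at 1.

Using $\mathrm{Im}\langle y,z\rangle=m_h/2$, followed by (S8) and (S19),

$$\big\|K^{1/2}z-i\,m_h\Gamma_h(k,0)\,K^{-1/2}y\big\|^2=\tfrac12\big[f_Z(k)-m_h^2\Gamma_h(k,0)\big]=o(f_Z(k)).$$

Hence $\rho_Z-\rho_Y\to0$ in total variation, and $\rho_Z$ also concentrates at $\omega_k$.

Finally, $\mathcal S(k,dE)=f_Z\,\rho_Z(dE)/2E$, with $f_Z=(1+o(1))\,m^2\omega_k^2/D$. This gives (3) for the part of $\mathcal S$ with $E\ge\zeta\omega_k$, for any fixed $\zeta\in(0,1)$. By (S7), the remaining part has weight at most $\frac12\zeta\omega_k\chi_Z\lesssim\zeta\omega_k$. Letting $\zeta\to0$ proves (3). ∎

The argument uses only $\hat G_h$, $f_Z$ and $\chi_Z$, which converge uniformly in $k$ as $L\to\infty$. The result can therefore be used inside momentum sums.

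## VII. Free-field dynamics and the quench signal

In this section $\omega$ and $S_0$ are the multipliers of Theorem 2, and $\int_q$ extends over $\mathbb R^2$. Put

$$\mathcal K=\sqrt\ell\,K,\qquad\|\psi\|_\pm=\|(\mathcal K+1)^{\pm1/2}\psi\|,\qquad V(v)=\int_q|\hat v|^2S_0,\qquad c(v)=\int_q|\hat v|^2\omega S_0 .$$

### A. Action of the Hamiltonian on exponentials

Theorem 1 applies at $k=q/\ell$ for almost every $q$. On the support of $\hat v$, (S1), (S7) and (S8) give $f_Z\lesssim\ell^{-1}$ and $S\lesssim\ell^{-1/2}$. Also $(E-\omega)^2/(E+1)\lesssim|E-\omega|$ for bounded $\omega$. Dominated convergence yields

$$\langle n(v)^2\rangle\to V(v),\quad\langle n(v)\mathcal Kn(v)\rangle\to c(v),\quad\|\mathcal Kn(v)\Omega-n(\omega v)\Omega\|_-\to0 .\tag{S20}$$

Write $n=n(v)=\sum_i\alpha_iZ_i$. Conjugation by $e^{in}$ rotates spin $i$ through the angle $\alpha_i$. Expanding each term of $H$ gives, in operator norm,

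$$e^{-in}\mathcal Ke^{in}=\mathcal K+i[\mathcal K,n]+B+O(\ell^{-3/4}+\ell h),\tag{S21}$$

$$B=\frac{\sqrt\ell}2\sum_{i<j}J_{ij}(\alpha_i-\alpha_j)^2(X_iX_j+Y_iY_j).$$

The coefficients of $B$ form a Riemann sum for the integrable kernel $\frac14(v(x)-v(x'))^2|x-x'|^{-3}$. So $B$ is uniformly bounded.

Approximate this kernel by finite sums of products of continuous, compactly supported functions. Then $B$ is arbitrarily close in norm to a quadratic polynomial in averages of $X$ and $Y$ over the scale $\ell$. These averages are bounded, and their variances vanish by the square summability in Sec. II D. Hence $B\Omega=\langle B\rangle\Omega+o(1)$, and $\langle B\rangle=\langle n\mathcal Kn\rangle+o(1)\to c(v)$.

Adding (S21) for $v$ and $-v$, and using $\mathcal K\ge0$, gives $e^{\mp in}\mathcal Ke^{\pm in}\le2\mathcal K+C$. Thus $e^{\pm in}$ is uniformly bounded for $\|\cdot\|_+$, and by duality for $\|\cdot\|_-$. Combining these facts,

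$$\big\|\mathcal Ke^{in(v)}\Omega-e^{in(v)}\,[\,i\,n(\omega v)+c(v)]\,\Omega\big\|_-\to0 .\tag{S22}$$

### B. Convergence of the dynamics

Let $v_\tau=e^{-\tau\omega}v$ and $\Psi_\tau=e^{in(v_\tau)+V(v_\tau)/2}\,\Omega$. By (S22), $\|(\partial_\tau+\mathcal K)\Psi_\tau\|_-\to0$, boundedly on compact intervals of $\tau$. Since $\|e^{-t\mathcal K}(\mathcal K+1)^{1/2}\|\le1+t^{-1/2}$, Duhamel's formula gives

$$\|e^{-\tau\mathcal K}\Psi_0-\Psi_\tau\|\to0 .\tag{S23}$$

Take the overlap with $\Omega$, and then let $\tau\to\infty$, so that $V(v_\tau)\to0$. This shows that $\langle e^{in(v)}\rangle\to e^{-V(v)/2}$. The commuting variables $n(v)$ therefore become jointly Gaussian.

Realize the free field on $L^2$ of this Gaussian measure. Its Hamiltonian $\mathcal K_0$ is characterized by Mehler's formula, which is the exact version of (S23).

For a bounded continuous function $F$ of finitely many $n(v)$, the map $F\mapsto F\Omega$ asymptotically preserves inner products. Say that $\psi_\ell\to\psi$ if $\limsup\|\psi_\ell-F\Omega\|\le\|\psi-F\|_{L^2}$ for all such $F$. Inner products then converge, and the following operations preserve convergence:

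- multiplication by any such $F$;
- $e^{-\tau\mathcal K}$, with limit $e^{-\tau\mathcal K_0}$, by (S23) and the density of linear combinations of exponentials;
- continuous functions of $\mathcal K$ that vanish at infinity, by the Stone–Weierstrass theorem;
- $e^{-it\mathcal K}$, because $\|(1-e^{-\tau\mathcal K})\psi_\ell\|\to\|(1-e^{-\tau\mathcal K_0})\psi\|$, which is small for small $\tau$.

Alternating multiplications and time evolutions proves Theorem 2. ∎

### C. Time-dependent structure factor

Let $\mathcal U=\exp[-\frac i2\sum_an(u_a)^2]$, with finitely many test functions $u_a$, and let $\mathsf U=\sum_a|u_a\rangle\langle u_a|$. By Theorem 2, the law of $n(v,t)$ in the state $\mathcal U\Omega$ converges to its free-field counterpart. In the free field,

$$\mathcal U^\dagger\,n(v,t)\,\mathcal U=n(v,t)-2\,n\big(\mathsf U\,S_0\sin(\omega t)\,v\big).$$

The limiting law is thus a centred Gaussian with variance $\|S_0^{1/2}(e^{i\omega t}-2\mathsf US_0\sin\omega t)\,v\|^2$.

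To extend the pulse over the plane, take $u_a=\sqrt U\,e_a$. Here $\sqrt{U_q}$ is an even, smooth, compactly supported multiplier, and the $e_a$ are an orthonormal basis of test functions. As the number of terms grows, $\mathsf U\to U$ strongly. The variance tends to $\int_q|\hat v|^2S(q,t)$, where

$$S(q,t)=S_0(q)\Big[1+\frac{\xi^2}2-\xi\sin2\omega_qt-\frac{\xi^2}2\cos2\omega_qt\Big],\qquad\xi=2U_qS_0(q).$$

Thus $C_q=S_0(1+\xi^2/2)$ and $A_q^2=S_0^2(\xi^2+\xi^4/4)$. It follows that $C_q^2-A_q^2=S_0(q)^2$ for every pulse strength, which is Eq. (5).
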